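\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Rp}{\mathcal R_{\mathrm{scal}>0}}
\newcommand{\Ah}{\hat{\mathcal A}}
\newcommand{\inddiff}{\operatorname{inddiff}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Spheres of positive intermediate curvature metrics]{A direct construction of spheres of positive intermediate curvature metrics}
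\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenck and Korda\ss{} proved that the index difference detects infinitely many homotopy groups of the space of metrics satisfying a surgery stable curvature condition on a high-dimensional Spin-manifold. We give a simpler proof. The required spheres of metrics are built from a single manifold bundle with nonzero $\Ah$-genus, by immersing its punctured base into a cube and forming the connected sum of the fibers over each point.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Once a compact manifold $W$ is known to carry a metric with a given curvature property, one wants to understand the space of all such metrics. For positive scalar curvature (psc) on a Spin-manifold of dimension $d$, the main tool is Hitchin's index difference \cite{Hit}
\[\inddiff\colon\pi_k(\Rp(W)_h,g)\longrightarrow \mathrm{KO}^{-d-k-1}(\mathrm{pt}).\]
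Here $h$ is a fixed metric on the boundary, and the target is $\Z$ if $d+k+1\equiv0\ (4)$. Botvinnik--Ebert--Randal-Williams \cite{BERW} showed that the map is then nontrivial whenever $d\ge6$. Frenck--Korda\ss{} \cite{FK} extended this to stronger curvature conditions, and our purpose is to give a simpler proof of their result.

A metric has \emph{positive $p$-curvature} if, for any $d-p$ orthonormal tangent vectors, the sectional curvatures of the planes spanned by two of them have positive sum.

\begin{thma}[\cite{FK}]\label{thm:A}
Let $p\ge0$ and let $g$ be a metric of positive $p$-curvature with boundary value $h$ on a Spin-manifold $W$ of dimension $d\ge2p+6$. If $k\ge0$ and $d+k+1\equiv0\ (4)$, then $\inddiff$ is nontrivial on $\pi_k(\mathcal R_{p\text{-}\mathrm{curv}>0}(W)_h,g)$.
\end{thma}

\noindent A metric has \emph{$l$-positive Ricci curvature} if any $l$ eigenvalues of its Ricci tensor have positive sum.

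\begin{thma}[\cite{FK}]\label{thm:B}
Let $q\ge1$ and let $g$ be a metric of $(d-q)$-positive Ricci curvature with boundary value $h$ on a Spin-manifold $W$ of dimension $d\ge2q+4$. If $k\ge0$ and $d+k+1\equiv0\ (4)$, then $\inddiff$ is nontrivial on $\pi_k(\mathcal R_{(d-q)\text{-}\mathrm{Ric}>0}(W)_h,g)$.
\end{thma}

\noindent Both are instances of the main theorem of \cite{FK}, which concerns surgery stable Riemannian functors. We prove it in full generality as Theorem~\ref{thm:main}.

\begin{rem}[State of the art]\leavevmode
\begin{enumerate}
\item The proof in \cite{FK} follows \cite{BERW}. It shows that diffeomorphisms act on certain spaces of metrics through an abelian group, up to homotopy. By work of Galatius--Randal-Williams, the stable moduli space of manifolds maps acyclically to the infinite loop space of a Madsen--Tillmann spectrum. Obstruction theory extends a fibration and a $K$-theory class along this map, and the family index theorem identifies the class. For psc there are two further proofs, by Perlmutter \cite{Per} and by Ebert--Randal-Williams \cite{ERW}. Each rests on the analysis of a new cobordism category.
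\item Our argument uses no commutativity theorem, acyclic map or Madsen--Tillmann spectrum. We still need one consequence of the work of Galatius--Randal-Williams, but a much weaker one: a certain rational characteristic class is nonzero. The inputs we add are classical, namely the rational splitting of suspensions and Gromov's theorem on directed embeddings. Theorems~\ref{thm:A} and~\ref{thm:B} also no longer require the fibrancy theorem of \cite{FK}.
\item Several ideas are borrowed. Detecting metrics by a psc manifold to which the $\Ah$-genus is an obstruction goes back to \cite{GL,Carr}. Hanke--Schick--Steimle \cite{HSS} did this for families, using bundles over spheres whose fiber dimension is large compared to $k$. Immersing a punctured manifold is familiar from Kirby's torus trick \cite{Kir}. Summing over the sheets of an immersion is the geometric form of the configuration space models of loop spaces \cite{Jam,KS}, and connected sums at moving discs appear for psc metrics in \cite{Wal14}.
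\end{enumerate}
\end{rem}

\subsection*{Outline of the argument}
Let $d=2n$ and $r=k+1$. There is a bundle $\hat E\to X$ over a closed $r$-manifold whose fiber is a connected sum of copies of $S^n\times S^n$ and which has $\Ah(\hat E)\neq0$. Let $U$ be $X$ minus a disc. If $X$ were a sphere, we could choose fiberwise metrics over $U$ and read off a sphere of metrics on $\partial U$. In general the topology of $U$ obstructs such a choice.

We therefore immerse $U$ into the cube $I^r$. Over $y\in I^r$ we place the connected sum of $W$ with the fibers at all preimages of $y$. A summand appears or disappears when $y$ crosses the image of $\partial U$, and by surgery stability this does not affect the homotopy type of the space of metrics. As the base is now a cube, $g$ extends from the bottom and the sides to a family over all of it. The top face is a $k$-sphere of metrics on $W$, and the Lichnerowicz formula shows that its index difference is a nonzero multiple of $\Ah(\hat E)$.

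\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the general statement, the results we quote and some short consequences of them. The construction is carried out in Section~\ref{sec:proof}. Appendix~\ref{sec:app} checks an elementary property of the two curvature conditions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Riemannian functors}
For a compact manifold $N$ with collared boundary, $\mathcal R(N)$ is the space of metrics that are cylindrical near $\partial N$. A \emph{Riemannian functor} $\F$ selects subspaces $\F(N)\subset\mathcal R(N)$, compatibly with disjoint unions and with pullback along codimension $0$ embeddings. It \emph{implies psc} if all these metrics have psc. We write $\F(N)_h$ for the subspace with boundary value $h$, and $g_\circ$ for round metrics.

We keep the conventions in use throughout \cite{FK}. Metrics in $\F$ can be glued along common boundary components, surgery stability refers to fixed boundary values, and prescribing the metric on a codimension $0$ submanifold is identified with deleting that submanifold. The definitions then read as follows.

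\begin{defn}
A metric $a\in\F(A)_b$ is \emph{stable} if the gluing map
\[\mu_a\colon\F(N)_{b\sqcup h}\longrightarrow\F(N\cup_{\partial A}A)_h\]
is a weak equivalence for every $N$ with $\partial N=\partial A\sqcup\partial'N$ and every metric $h$ on $\partial'N$.

The functor $\F$ is \emph{parametrized codimension $c$ surgery stable} if $S^i\times D^{d-i}$ carries a stable metric $g^i$ with boundary value $g_\circ+g_\circ$ whenever $0\le i\le d-c$. It is \emph{fibrant} if restriction to the boundary defines Serre fibrations $\F(N)\to\F(\partial N)$.
\end{defn}

\noindent Korda\ss{} \cite[Theorem A]{Kor}, generalizing Chernysh \cite{Che} and Walsh \cite{Wal13}, proved parametrized surgery stability for positive $p$-curvature with $c=p+3$ and for $(d-q)$-positive Ricci curvature with $c=q+2$; compare \cite[Section 2.3]{FK}. Both conditions imply psc.

\subsection{Statement of the general result}

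\begin{thm}\label{thm:main}
Let $c\ge3$ and let $\F$ be a parametrized codimension $c$ surgery stable Riemannian functor that implies psc. Let $W$ be a nonempty compact Spin-manifold of dimension $d\ge2c$ and let $g\in\F(W)_h$. If $d$ is odd, assume that $\F$ is fibrant. Then
\[\pi_k(\F(W)_h,g)\longrightarrow\pi_k(\Rp(W)_h,g)\xrightarrow{\ \inddiff\ }\Z\]
is nontrivial for every $k\ge0$ with $d+k+1\equiv0\ (4)$.
\end{thm}

\noindent This is the theorem of \cite[Section 2.5]{FK}. The cellularity of $\F$ assumed there will not be needed. From now on $\F$ is as in the first sentence of the theorem.

\subsection{Stable metrics}
Write $D=D^d$. For $d=2n$ let $V_\gamma$ be the connected sum of $D$ with $\gamma$ copies of $S^n\times S^n$. Surgery stability enters only through the next lemma, a simple case of the argument for \cite[Theorem 2.6]{BERW}.

\begin{lem}\label{lem:stable}
Let $d\ge2c$. Then $D$ has a stable metric $\delta$ with boundary value $g_\circ$. If $d=2n$, then $V_\gamma$ has such a metric $v$, too. Both remain stable when their cylindrical ends are lengthened.
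\end{lem}

\begin{proof}
Write $g^0=\delta\sqcup\delta'$. Applied to $N\sqcup D$, the stability of $g^0$ says that $\mu_\delta\times\mu_{\delta'}$ is a weak equivalence. The second factor $\F(D)_{g_\circ}\to\F(S^d)$ is a map of nonempty spaces, so $\mu_\delta$ is a weak equivalence.

For a suitable manifold $A$ we have
\[D=A\cup\textstyle\coprod_\gamma S^{n-1}\times D^{n+1},\qquad V_\gamma=A\cup\coprod_\gamma D^n\times S^n.\]
The stable metrics $g^{n-1}$ and $g^n$ exist because $n\le d-c$. Hence $\delta$ is joined by a path in $\F(D)_{g_\circ}$ to some $a\cup\coprod g^{n-1}$. By two-out-of-three, gluing on $(A,a)$ along $\partial D$ is always a weak equivalence. So $v=a\cup\coprod g^n$ is stable. Finally, stretching a collar gives a path in $\F$, and stability is constant along paths.
\end{proof}

\subsection{A bundle with nonzero $\Ah$-genus}
Let $d=2n\ge6$. A bundle $E\to X$ with fiber $V_\gamma$ and structure group $\Diff_\partial(V_\gamma)$ can be closed up to $\hat E=E\cup(X\times D)$. For a characteristic class $f$, let $\kappa_f\in H^*(X;\Q)$ be the fiber integral of $f$ applied to the vertical tangent bundle of $\hat E$. We use the following part of \cite[Theorem 1.1]{GRW}.

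\begin{thm}[Galatius--Randal-Williams]\label{thm:grw}
Let $a=\lceil(n+1)/4\rceil$ and let $f\neq0$ be a rational polynomial in $p_a,\dots,p_{n-1}$ and $p_n=e^2$ that is homogeneous of cohomological degree greater than $2n$. Then $\kappa_f\neq0$ in $H^*(B\Diff_\partial(V_\gamma);\Q)$ for some $\gamma$.
\end{thm}

\begin{cor}\label{cor:bundle}
Let $r>0$ and $2n+r=4m$. For some $\gamma$ there is a bundle $E\to X$ as above, over a closed connected hypersurface $X\subset\R^{r+1}$, with $\Ah(\hat E)\neq0$.
\end{cor}

\begin{proof}
The product formula for $\sinh$ gives
\[\Ah=\prod_{l\ge1}\Bigl(1+\sum_{i\ge1}\frac{p_i}{(2\pi l)^{2i}}\Bigr)^{-1}.\]
As a power series in the variables $-p_i$, this has only positive coefficients. So every monomial of degree $4m$ occurs in $\Ah_m$, a fact due to \cite{BB}. Since $m\ge a$ and $2a-1\le n$, one such monomial is $p_a^ip_b$ with $a\le b\le n$.

The vertical Pontryagin classes $p_i$ vanish for $i>n$. They also vanish for $i<a$: they are zero on the section $X\times\{0\}$ and on a fiber, and these restrictions detect cohomology in degrees at most $n$ because the fiber is $(n-1)$-connected. By Theorem~\ref{thm:grw}, the class $\kappa=\kappa_{\Ah_m}$ is thus nonzero in $H^r(B;\Q)$ for some $B=B\Diff_\partial(V_\gamma)$.

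The suspension $\Sigma B$ is rationally a wedge of spheres \cite[Theorem 24.5]{FHT}. So the suspension of $\kappa$ is nonzero on some map $S^{r+1}\to\Sigma B\vee S^1\simeq\Sigma(B_+)$. The target is the Thom space of the trivial line bundle over $B$. Transversality gives a closed hypersurface $X\subset\R^{r+1}$ with a map to $B$ such that $\langle\kappa,[X]\rangle\neq0$, and we keep one component with this property. As $X$ is stably parallelizable, $\Ah(\hat E)=\langle\kappa,[X]\rangle$.
\end{proof}

\subsection{Index theoretic ingredients}
Let $I=[0,1]$, and let $J^k\subset\partial I^k$ be the union of all facets other than the top $I^{k-1}\times\{1\}$. For $u\colon(I^k,\partial I^k)\to(\Rp(W)_h,g)$, the class $\inddiff(u)$ is the index of the family of Dirac operators of the metrics $(1-s)g+s\,u(x)$ over $(I^{k+1},\partial I^{k+1})$. Half-infinite cylinders are attached to all boundaries. We quote three facts.
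\begin{enumerate}
\item[(I1)] The index difference does not change under homotopies of $(u,g)$, or when a fixed Spin-manifold with psc is glued to $W$ \cite[Theorem 3.16]{BERW}.
\item[(I2)] Let $W$ be closed. Take any family of metrics on $W\times\R$, indexed by $x\in I^k$, that equals $g+dt^2$ if $t\ll0$ or $x\in\partial I^k$, and $u(x)+dt^2$ if $t\gg0$. Its index is $\pm\inddiff(u)$ \cite[Theorem A]{Ebe}.
\item[(I3)] If a Spin-manifold $Y$ of dimension $4m$ is compact up to cylindrical psc ends, then its Dirac index $\ind(Y)$ is $\int_Y\Ah$ plus a term depending only on the ends \cite{APS}. It vanishes if $Y$ has psc, by the Lichnerowicz formula.
\end{enumerate}

Let $M$ be a closed Spin-manifold, $k\ge1$ and $u\colon(I^k,\partial I^k)\to(\Rp(M),g)$. A \emph{lift} of $u$ is a map $G\colon I^k\to\Rp(M\times[0,\lambda])$, for some $\lambda>0$, that has boundary values $g$ and $u$ and equals $g+dt^2$ on $J^k$. The following is a case of \cite[Theorem 3.22]{BERW}.

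\begin{lem}\label{lem:lift}
The restriction $u'$ of a lift to the top face has $\inddiff(u')=\pm\inddiff(u)$.
\end{lem}

\begin{proof}
Extend $G$ over $I^{k-1}\times[1,2]$ by the straight path from $u'$ to $g+dt^2$. By (I2) the extended family has index $\pm\inddiff(u)$. Its operators are invertible over $I^{k-1}\times[0,1]$, and the other half defines $-\inddiff(u')$.
\end{proof}

If $u$ is smooth and constant near $\partial I^k$, there is an explicit lift. Choose a smooth $\chi\colon I\to I$ that is $0$ near $0$, is $1$ near $1$ and satisfies $u(x,\chi(t))=u(x,t)$ for $x\in I^{k-1}$. Put
\begin{equation}\label{eq:slow}
G(x,s)=u\bigl(x,s\chi(t/\lambda)\bigr)+dt^2.
\end{equation}
All $t$-derivatives of this metric are $O(\lambda^{-1})$. So at each point its curvature tensor is within $O(\lambda^{-1})$ of that of a product $u(y)+dt^2$, and $G$ is a lift for large $\lambda$.

Such a map $u$ descends to the torus $T^k=\R^k/\Z^k$. This gives the familiar description of the index difference on a total space; compare \cite{HSS,Her}.

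\begin{cor}\label{cor:total}
Let $\dim M+k+1\equiv0\ (4)$. For large $\lambda$, give $T^k\times\R\times M$ a metric whose ends are the cylinders on $\lambda^2dx^2+g$ and $\lambda^2dx^2+u(x)$. If its index is nonzero, then so is $\inddiff(u)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:lift} to \eqref{eq:slow} and close the interval to a circle using (I1). After $k$ repetitions, $\pm\inddiff(u)$ is the index difference of the two metrics $\sum\lambda_i^2dx_i^2+g$ and $\sum\lambda_i^2dx_i^2+u(x)$ on $T^k\times M$. These have psc as soon as all $\lambda_i$ are large, so we may deform each $\lambda_i$ to $\lambda$. Now use (I2) with $k=0$. In dimensions divisible by $4$, the $\mathrm{KO}$-valued index is a nonzero rational multiple of the ordinary one.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\noindent Until Section~\ref{sec:assemble}, let $d=2n\ge2c$ and let $W,g,h,k$ be as in Theorem~\ref{thm:main}. Then $r=k+1$ is even, so $r\ge2$. Fix $E\to X$ as in Corollary~\ref{cor:bundle}, with fiber $V=V_\gamma$.

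We also fix a length $L$. Alter the flat two-dimensional cone of angle $3\pi$ near its tip so that it becomes a smooth surface. After rescaling, this surface has scalar curvature greater than $-1$. Choose $L$ larger than the radius of the altered region.

By Lemma~\ref{lem:stable} there are stable metrics $\delta$ on $D$ and $v$ on $V$ that end in round cylinders of length $L$. Regard the annulus $C=2D\setminus\mathring D$ as another round cylinder of length $L$. Attaching it gives stable metrics $\delta^+$ on $2D=D\cup C$ and $v^+$ on $V\cup C$.

\subsection{Immersing the base}
Gromov's theorem on directed embeddings \cite[2.4.5 (C$'$)]{Gro}, see also \cite[Theorem 4.5.1]{EM} and \cite{RS}, says the following. Let an open manifold be embedded in Euclidean space with positive codimension. If its Gauss map is homotopic into an open subset $\mathcal O$ of the Grassmannian, then the embedding is isotopic to one whose Gauss map takes values in $\mathcal O$.

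Pick $x_0\in X$. The Gauss map of $X\setminus\{x_0\}\subset\R^{r+1}$ factors through $S^r$, so it is nullhomotopic because $H^r(X\setminus\{x_0\};\Z)=0$. Let $\mathcal O$ consist of the hyperplanes transverse to the last coordinate axis. We obtain an embedding
\[(j,\ell)\colon X\setminus\{x_0\}\longrightarrow\R^r\times\R\]
for which $j$ is an immersion. Give $X\setminus\{x_0\}$ the flat metric pulled back by $j$.

Let $\Delta\subset X$ be a closed disc around $x_0$ and let $U=X\setminus\mathring\Delta$. Let $t$ be the signed distance to $\partial U$, negative inside $U$. For small $\epsilon>0$, the set $Z=\{|t|\le3\epsilon\}$ is a bicollar of $\partial U$ with metric $\beta_t+dt^2$. Put $U^+=U\cup Z$ and trivialize $E$ over the disc $\Delta\cup Z$. After scaling and translating, $j(U^+)\subset(0,1)^r$.

Choose a chart $\R^d$ in the interior of $W$. By compactness, $|\ell(x)-\ell(x')|$ has a positive lower bound on the pairs $x\ne x'$ in $U^+$ with $j(x)=j(x')$. So for small $\rho>0$ we have an embedding
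\[\iota\colon U^+\times2D\longrightarrow I^r\times W,\qquad\iota(x,z)=(j(x),\iota_x(z)),\quad\iota_x(z)=\ell(x)e_1+\rho z.\]
For $y\in I^r$, let $W_y$ be obtained from $W$ by replacing $\iota_x(D)$ with the fiber $E_x$, for every $x\in U$ with $j(x)=y$. Thus $W_y=W$ near $\partial I^r$. If we omit the pieces $E_x$ with $x\in\partial U$, the $W_y$ become the fibers of a submersion
\[P=\bigl((I^r\times W)\setminus\iota(U\times D)\bigr)\cup E|_{\mathring U}\longrightarrow I^r.\]
A family of metrics on the $W_y$ is called continuous (or smooth) if it is so as a fiberwise metric on $P$. We call it \emph{standard at} $x\in Z$ if the metric on $W_{j(x)}$ restricts to
\[v^+\text{ on }E_x\cup\iota_x(C)\quad\text{if }t(x)\le0,\qquad\qquad\delta^+\text{ on }\iota_x(2D)\quad\text{if }t(x)>0.\]

\subsection{Construction of the metrics}

\begin{prop}\label{prop:family}
There is a continuous family $g_y\in\F(W_y)_h$, $y\in I^r$, that equals $g$ on $J^r$ and is standard at all $x$ with $|t(x)|\le2\epsilon$.
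\end{prop}

\begin{proof}
Subdivide $I^r$ by a cubical grid with cells of diameter less than $\epsilon$. A \emph{sheet} over a closed cell $\sigma$ is a continuous section $\sigma\to U^+$ of $j$. The sheets over $\sigma$ are disjoint and finite in number. As $j$ is a local isometry, every $x\in j^{-1}(\sigma)$ with $t(x)\le2\epsilon$ lies on one. Call a sheet \emph{frozen} if it lies in $Z$, and \emph{active} otherwise. Active sheets lie in $\{t<-2\epsilon\}$.

Modify $\sigma\times W$ by replacing the discs $\iota_x(D)$ with $E_x$ along the active sheets, and by deleting the interiors of the discs $\iota_x(2D)$ along the frozen ones. The result is a bundle of compact manifolds over $\sigma$ with trivialized boundary. Apply $\F$ to its fibers, with boundary value $h$ on $\partial W$ and $g_\circ$ on the new spheres. This gives a trivial fiber bundle $F_\sigma\to\sigma$.

Let $\tau$ be a face of $\sigma$. An active sheet over $\tau$ extends to an active sheet over $\sigma$. For a frozen sheet over $\tau$ there are three cases:
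\begin{itemize}
\item It extends to a frozen sheet. We leave its hole open.
\item It extends to an active sheet, so it lies in $\{t<0\}$. We fill its hole with $v^+$.
\item It does not extend, so it lies in $\{t>0\}$. We fill its hole with $\delta^+$.
\end{itemize}
This defines maps $\mu\colon F_\tau\to F_\sigma|_\tau$ that compose correctly along chains of faces. They are weak equivalences on fibers because $v^+$ and $\delta^+$ are stable.

It suffices to find sections $s_\sigma$ of all $F_\sigma$ with $s_\sigma|_\tau=\mu\circ s_\tau$, and with $s_\sigma=g$ for $\sigma\subset J^r$. Indeed, filling the remaining holes of $s_\sigma(y)$ with $v^+$ where $t\le0$ and with $\delta^+$ where $t>0$ then gives a metric $g_y$ that does not depend on $\sigma$. Points with $|t|\le2\epsilon$ lie on frozen sheets, so the family is standard there.

The cube is built from $J^r$ by adding, one pair at a time, a cell $\sigma=\sigma'\times[a,b]$ and its top $\tau=\sigma'\times\{b\}$. We go upwards layer by layer, and by increasing dimension within a layer, so that all other faces of $\sigma$ are already present. The sections chosen so far define a section of $F_\tau$ over $\partial\tau$ and a compatible section of $F_\sigma$ over $\Lambda=\partial\sigma\setminus\mathring\tau$. The latter extends to a section $s'$ over $\sigma$, since $\Lambda$ is a retract of $\sigma$. Since $\mu$ is a fiberwise weak equivalence, the former extends to a section $s_\tau$ such that $\mu\circ s_\tau$ and $s'|_\tau$ are homotopic through sections, relative to $\partial\tau$. Extending this homotopy over $\sigma$, relative to $\Lambda$, deforms $s'$ into the required $s_\sigma$.
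\end{proof}

\noindent On the top face, the family is a map $u\colon(I^k,\partial I^k)\to(\F(W)_h,g)$.

\subsection{Computing the index difference}

\begin{prop}\label{prop:index}
We have $\inddiff(u)\neq0$.
\end{prop}

\begin{proof}
From now on we only use that the $g_y$ have psc. By (I1) we may replace $W$ by its double $M$, with the fixed metric $g$ on the second half.

As psc is an open condition, we may assume that the family is smooth and is standard for $|t|\le\epsilon$. To arrange this, transport finitely many $g_y$ to nearby fibers, using local trivializations that respect the standard pieces, and patch with a partition of unity on $I^r$. We may also assume that $g_y=g$ near $J^r$ and that $g_y$ is independent of the last coordinate near the top face. Then $P$ and the family extend over $Q=T^k\times\R$, by $g$ below the cube and by $u$ above it.

\smallskip\noindent\emph{Step 1: The manifold $Y$.}
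The manifold $K=U\times D$ lies in $Q\times M$ via $\iota$, and it lies in $\hat E=E\cup(X\times D)$. Put
\[Y=\bigl((Q\times M)\setminus\mathring K\bigr)\cup_{\partial K}\bigl(\hat E\setminus\mathring K\bigr).\]
As a set, $Y$ is the disjoint union of $P$ and $\hat E|_\Delta=\Delta\times(V\cup D)$.

The fibers of $\hat E$ are $2$-connected, so every Spin-structure on $X\times D$ extends over $\hat E$. Every Spin-structure on $U$ extends over the Spin-manifold $X$, because $H^1(X;\Z/2)\to H^1(U;\Z/2)$ is onto. We can therefore give $\hat E$ an orientation and a Spin-structure that are opposite on $K$ to those of $Q\times M$. This makes $Y$ a Spin-manifold with the same ends as $Q\times M$.

\smallskip\noindent\emph{Step 2: A psc metric on $Y$.}
Choose a horizontal distribution for $P\to Q$. We take the product distribution on the standard pieces over $\{|t|\le\epsilon\}$, which are trivialized by $\iota$ and by the trivialization of $E$. We also take the product distribution of $Q\times M$ over the complement of a small neighborhood of $j(U^+)$. Give $P$ the submersion metric with fibers $g_y$ and base $(Q,\lambda^2dy^2)$. By O'Neill's formula \cite[Chapter 9]{Bes}, its scalar curvature tends to that of the fibers as $\lambda\to\infty$, uniformly on compact sets. Its ends are those of Corollary~\ref{cor:total}.

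Extend the flat metric of $U^+$ to a metric $g_X$ on $X$, and give $\Delta\times(V\cup D)$ the product metric $\lambda^2g_X+(v\cup\delta)$. This too has psc for large $\lambda$.

It remains to join the two metrics over $\partial U$. Take $\R\times(D\cup C)$ and $\R\times(D\cup V)$, with the metrics $ds^2+\delta^+$ and $ds^2+(\delta\cup v)$. Delete $(-\infty,0)\times\mathring D$ from both and identify the two new boundaries. Call the result $(H,\eta)$; it does not depend on $\lambda$. With $s=\lambda t$, the pieces over $\{|t|\le\epsilon\}$ form a neighborhood $\partial U\times\{|s|\le\lambda\epsilon\}\subset\partial U\times H$ of $\hat E|_{\partial U}$ in $Y$. Our metric there is
\begin{equation}\label{eq:wall}
\lambda^2\beta_{s/\lambda}+\eta.
\end{equation}

The space $H$ consists of three Riemannian products $\R\times C$, $\R\times V$ and $\R\times D$, the last formed by the two copies of $[0,\infty)\times D$. Any two of them meet along a half-line times $S^{d-1}$. So $\eta$ is smooth and has psc away from $\{0\}\times S^{d-1}$. Within distance $L$ of this sphere, $H$ is the product of the round $S^{d-1}$ with three flat half-discs that form a cone of angle $3\pi$. Replace the cone by the smooth surface chosen at the start of this section. Then $\eta$ is smooth and has uniformly positive scalar curvature.

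The function $s$ is smooth away from $\{0\}\times D$. Alter it on a compact neighborhood of that set in the interior of $H$, independently of $\lambda$, so that it becomes smooth. With the new $\eta$ and $s$, formula \eqref{eq:wall} defines a smooth metric, which for large $\lambda$ is unchanged near the boundary of the neighborhood. The metrics $\lambda^2\beta_{s/\lambda}$ on $\partial U$ have curvature $O(\lambda^{-2})$. Their first and second derivatives along $H$ have norm $O(\lambda^{-1})$, because those of $s$ are bounded. Hence the scalar curvature of \eqref{eq:wall} is that of $\eta$ up to $O(\lambda^{-1})$.

The rest of $P$ is relatively compact up to its cylindrical ends. So $Y$ has psc for large $\lambda$, and $\ind(Y)=0$.

\smallskip\noindent\emph{Step 3: Comparison of indices.}
The index only depends on the metric through the ends. Round the corners of $K$ and, keeping the ends fixed, choose metrics on $Q\times M$ and $\hat E$ that agree on $K$ and are cylindrical near $\partial K$. They induce a metric on $Y$. The two integrals of $\Ah$ over $K$ cancel, so (I3) gives
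\[0=\ind(Y)=\ind(Q\times M)+\Ah(\hat E).\]
Since $\Ah(\hat E)\neq0$, Corollary~\ref{cor:total} finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref*{thm:main}, \ref*{thm:A} and \ref*{thm:B}}\label{sec:assemble}
For even $d$, all three theorems follow from Propositions~\ref{prop:family} and~\ref{prop:index}.

Let $d=2n+1$, so that $n\ge c$. We raise the dimension as in \cite{BERW,FK}. The round metric lies in $\F(S^{2n})$. This is clear for the two curvature conditions, and for fibrant $\F$ it holds because $g_\circ$ is the boundary value of $\delta$. The even case provides a map $u\colon(I^{k+1},\partial I^{k+1})\to(\F(S^{2n}),g_\circ)$ with $\inddiff(u)\neq0$.

We may assume that $u$ has a lift with values in $\F(S^{2n}\times[0,\lambda])$. For fibrant $\F$ this is the homotopy lifting property for the pair $(I^{k+1},J^{k+1})$. The two curvature conditions are open, so for them we can take $u$ smooth and constant near $\partial I^{k+1}$. By Lemma~\ref{lem:product} the products $u(y)+dt^2$ satisfy the condition, and then so does \eqref{eq:slow} for large $\lambda$.

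By Lemma~\ref{lem:lift}, the top face of the lift is a $k$-sphere $u'$ in $\F(S^{2n}\times[0,\lambda])_{g_\circ\sqcup g_\circ}$, based at the round cylinder, with $\inddiff(u')\neq0$. By Lemma~\ref{lem:stable}, $g$ is joined in $\F(W)_h$ to a metric that contains a round cylinder of length $\lambda$ inside a disc. Replace this cylinder by $u'$. By (I1), the resulting class in $\pi_k(\F(W)_h,g)$ has nonzero index difference.\qed

\appendix
\section{Curvature computations}\label{sec:app}

\noindent The following is also observed in \cite{FK}. We include the verification for completeness.

\begin{lem}\label{lem:product}
Let $g$ be a metric on a $d$-manifold $M$, where $d\ge p+2$ and $d>q$. If $g$ has positive $p$-curvature, so does $g+dt^2$. If $g$ has $(d-q)$-positive Ricci curvature, then $g+dt^2$ has $(d+1-q)$-positive Ricci curvature.
\end{lem}

\begin{proof}
For a subspace $\Pi$ with orthonormal basis $(e_i)$, let $S(\Pi)=\sum_{i<l}\sec(e_i,e_l)$. By hypothesis $S>0$ on subspaces of $TM$ of dimension $d-p$. Averaging shows the same in dimension $d-p+1$. A subspace $\Pi\subset TM\oplus\R$ of dimension $d+1-p$ is spanned by some $\Pi_0\subset TM$ of dimension $d-p$ and a vector $\cos\phi\,\partial_t+\sin\phi\,\xi$. Here $\xi\in TM$ is a unit vector orthogonal to $\Pi_0$, which is omitted if $\sin\phi=0$. Then
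\[S(\Pi)=\cos^2\phi\;S(\Pi_0)+\sin^2\phi\;S(\Pi_0\oplus\R\xi)>0.\]
The Ricci eigenvalues of $g+dt^2$ are those of $g$ together with $0$. A sum of $d+1-q$ of them is thus a sum of at least $d-q$ eigenvalues of $g$, and so it is positive.
\end{proof}

\begin{thebibliography}{BERW17}

\bibitem[APS75]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry.~I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem[BB18]{BB} A.~Berglund and J.~Bergstr\"om, \emph{Hirzebruch $L$-polynomials and multiple zeta values}, Math. Ann. 372 (2018), 125--137.

\bibitem[Bes87]{Bes} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BERW17]{BERW} B.~Botvinnik, J.~Ebert and O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature}, Invent. Math. 209 (2017), 749--835.

\bibitem[Car88]{Carr} R.~Carr, \emph{Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. 307 (1988), 63--74.

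\bibitem[Che04]{Che} V.~Chernysh, \emph{On the homotopy type of the space $\mathcal R^+(M)$}, arXiv:math/0405235.

\bibitem[Ebe17]{Ebe} J.~Ebert, \emph{The two definitions of the index difference}, Trans. Amer. Math. Soc. 369 (2017), 7469--7507.

\bibitem[ERW22]{ERW} J.~Ebert and O.~Randal-Williams, \emph{The positive scalar curvature cobordism category}, Duke Math. J. 171 (2022), 2275--2406.

\bibitem[EM02]{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[FHT01]{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[FK20]{FK} G.~Frenck and J.-B. Korda\ss, \emph{Spaces of positive intermediate curvature metrics}, arXiv:2011.11388.

\bibitem[GRW14]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of high-dimensional manifolds}, Acta Math. 212 (2014), 257--377.

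\bibitem[Gro86]{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[GL83]{GL} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

\bibitem[HSS14]{HSS} B.~Hanke, T.~Schick and W.~Steimle, \emph{The space of metrics of positive scalar curvature}, Publ. Math. IH\'ES 120 (2014), 335--367.

\bibitem[Her23]{Her} T.~Hertl, \emph{Concordances in positive scalar curvature and index theory}, arXiv:2303.07844.

\bibitem[Hit74]{Hit} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem[Jam55]{Jam} I.~M. James, \emph{Reduced product spaces}, Ann. of Math. 62 (1955), 170--197.

\bibitem[Kir69]{Kir} R.~C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969), 575--582.

\bibitem[Kor18]{Kor} J.-B. Korda\ss, \emph{On the space of Riemannian metrics satisfying surgery stable curvature conditions}, arXiv:1808.00581.

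\bibitem[KS78]{KS} U.~Koschorke and B.~Sanderson, \emph{Self-intersections and higher Hopf invariants}, Topology 17 (1978), 283--290.

\bibitem[Per17]{Per} N.~Perlmutter, \emph{Parametrized Morse theory and positive scalar curvature}, arXiv:1705.02754.

\bibitem[RS01]{RS} C.~Rourke and B.~Sanderson, \emph{The compression theorem II: directed embeddings}, Geom. Topol. 5 (2001), 431--440.

\bibitem[Wal13]{Wal13} M.~Walsh, \emph{Cobordism invariance of the homotopy type of the space of positive scalar curvature metrics}, Proc. Amer. Math. Soc. 141 (2013), 2475--2484.

\bibitem[Wal14]{Wal14} M.~Walsh, \emph{$H$-spaces, loop spaces and the space of positive scalar curvature metrics on the sphere}, Geom. Topol. 18 (2014), 2189--2243.

\end{thebibliography}

\end{document}
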